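\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\TLJ}{\mathcal{TLJ}_0}
\newcommand{\un}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}

\title{Temperley-Lieb-Jones categories do not embed in Kazhdan categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

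\begin{document}

\begin{abstract}
We show that a rigid C*-tensor category with a full Temperley-Lieb-Jones subcategory of index greater than $4$ never has property (T). In particular, for $N\ge3$ no Kazhdan discrete quantum group contains the dual of $O_N^+$.
\end{abstract}

\maketitle

\section{Introduction}

Discrete groups, discrete quantum groups and standard invariants of subfactors can all be studied through rigid C*-tensor categories, and much of analytic group theory now has a counterpart in this setting. Kazhdan's property (T) was defined for standard invariants by Popa \cite{Po}, for discrete quantum groups by Fima \cite{F}, and for tensor categories by Popa and Vaes \cite{PV} (see also \cite{NY1,GJ}). Examples which do not come from groups include the representation categories of higher rank $q$-deformations (\cite{A1,J,A2}) and the quantum groups of Vaes and Valvekens \cite{VV}.

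For groups, property (T) places no restriction on subgroups. Free groups sit inside $SL_3(\mathbb Z)$, and by work of Olshanskii \cite{O} and Delzant \cite{D} every countable group embeds in a Kazhdan group. Chifan, Drimbe and Ioana proved the analogous theorem for separable tracial von Neumann algebras \cite{CDI}. This raises two embedding problems. Is every finitely generated rigid C*-tensor category a full subcategory of one with property (T)? Is every finitely generated unimodular discrete quantum group a quantum subgroup of one with property (T)? (Unimodularity is necessary by \cite{F}.) The first cases to test are the Temperley-Lieb-Jones categories and the free quantum groups. These are known not to have property (T) themselves (\cite{F,DFY,PV}), but, as free groups show, this says nothing about what can contain them. To our knowledge both problems have been open, even for these examples.

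We show that both have a negative answer. Let $0<q<1$ and $\delta=q+q^{-1}$. The simple objects $V_n$ of $\Rep(SU_q(2))$ have dimension $U_n(\delta)$, where $U_0=1$, $U_1(t)=t$ and $U_{n+1}=tU_n-U_{n-1}$. Those with $n$ even form the category $\TLJ(\delta)$, the even part of the Temperley-Lieb-Jones standard invariant of index $\delta^2$. Our main result is the following:

\begin{thm}\label{main}
Let $\delta>2$, and let $\cE$ be any rigid C*-tensor category containing $\TLJ(\delta)$ as a full tensor subcategory. Then there is a conditionally negative function $\Psi$ on $\Irr(\cE)$ with
$$\Psi(V_n)=\frac{U_n'(\delta)}{U_n(\delta)}\ \ge\ \frac{n}{\delta+2}\qquad\text{for all even } n.$$
In particular, $\TLJ(\delta)\subset\cE$ does not have relative property (T), and $\cE$ does not have property (T).
\end{thm}

It follows that a Kazhdan discrete quantum group contains none of $\widehat{O_N^+}$, $\widehat{U_N^+}$ ($N\ge3$) and $\widehat{S_N^+}$ ($N\geq5$). The same method applies to some categories which do have property (T), and shows that their Kazhdan extensions are virtually products.

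\begin{thm}\label{split}
Let $G$ be the compact simple Lie group of type $G_2$, $F_4$ or $E_8$, and let $0<q<1$. Suppose $\cE$ has property (T) and contains $\Rep(G_q)$ as a full tensor subcategory. Then $\cE$ has a subcategory $\cD$ which, together with $\Rep(G_q)$, generates a Deligne product $\Rep(G_q)\boxtimes\cD$ of finite index in $\cE$.
\end{thm}

Finite index means here that $\cE$ is finitely generated as a right module category over the subcategory. We remark that Theorem \ref{main} fails for $\delta<2$, where $\TLJ(\delta)$ is finite and so has property (T). We do not know whether $\TLJ(2)=\Rep(SO(3))$ embeds in a Kazhdan category, and we do not treat the remaining Lie types in Theorem \ref{split}.

The function $\Psi$ is a weighted count of the ``walls'' crossed by an object, in the spirit of the proof by Bo\.zejko, Januszkiewicz and Spatzier that infinite Coxeter groups are not Kazhdan \cite{BJS}. Our walls are cosets of the normalizer of the subcategory. Unlike a coset in a group, each has a preferred origin, and the main point is that a given object moves only finitely many origins. We prove this by a Bessel inequality in the tube algebra. It uses an observation made by Ghosh, Jones and Reddy for free products, namely that annuli wrapped by long words factor through weight zero \cite[Section 3]{GJR}.

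The paper is organized as follows. The second section collects preliminaries and fixes our hypotheses on the subcategory. In the third section we analyze its cosets and prove the finiteness statement. In the fourth we construct $\Psi$ and deduce the two theorems. We end with examples.

\section{Preliminaries}

\subsection{Q-systems and bimodules}
Rigid C*-tensor categories are strict, essentially small and semisimple, with simple unit $\un$. A \textit{subcategory} is always full and closed under products, conjugates, direct sums and subobjects. We write $XY$ for $X\otimes Y$, and $X\prec Y$ if $X$ is isomorphic to a subobject of $Y$. We use standard solutions $R_X:\un\to\bar XX$ and $\bar R_X:\un\to X\bar X$, with the associated dimension $d$, spherical trace $\Tr$ and transpose $v\mapsto v^\vee$. If $\cL$ is a subcategory, $[Y]_\cL$ denotes the largest subobject of $Y$ in $\cL$. By Frobenius reciprocity, $[zYz']_\cL=z[Y]_\cL z'$ for $z,z'\in\cL$.

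Fix a rigid C*-tensor category $\cE$, and let $\cB$ be the rigid C*-2-category of connected Q-systems and bimodules in $\cE$. We call its $0$-cells \textit{points} and its $1$-cells \textit{objects}. Thus $X\in\cB(o,p)$ and $Y\in\cB(p,r)$ have a product $XY\in\cB(o,r)$, and there is a point $*$ with $\cB(*,*)=\cE$. Every connected Q-system $A\in\cB(p,p)$ splits: $A\cong\bar mm$ for a simple object $m\in\cB(r,p)$, unique up to multiplication by an invertible object \cite{CHJP}. The functor $X'\mapsto X'm$ identifies $\cB(o,r)$ with the right $A$-modules in $\cB(o,p)$. If $A$ lies in a subcategory $\cL\subset\cB(p,p)$, the subobjects of the objects $mzm'$, with $z\in\cL$ and $m'=\bar m$, form a subcategory $\cL^m\subset\cB(r,r)$. It is equivalent to the category of $A$-bimodules in $\cL$.

\begin{lem}\label{factor}
Let $X\in\cB(o,p)$ be simple and let $\cL\subset\cB(p,p)$ be a subcategory. Then $X\cong X'm$, where $\bar mm=[\bar XX]_\cL$ and $[\bar X'X']_{\cL^m}=\un$.
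\end{lem}

\begin{proof}
The projection onto $A=[\bar XX]_\cL$ commutes with multiplication by $A$ on either side, so $A$ is a sub-Q-system of $\bar XX$ (compare \cite{Bi}). As $X$ is a right $A$-module, $X\cong X'm$ with $\bar mm=A$. Finally $\bar m[\bar X'X']_{\cL^m}m$ is a subobject of $\bar XX$ lying in $\cL$, so its dimension is at most $d(\bar mm)$.
\end{proof}

\subsection{Multipliers}
A function $\varphi$ on classes of simple objects gives natural endomorphisms $\varphi_Y\in\End(Y)$, acting by $\varphi(U)$ on the $U$-isotypic component. The \textit{rotation} of $g\in\End(\bar XY)$ is
$$F(g)=(1_{X\bar X}\otimes\bar R_Y^*)(1_X\otimes g\otimes1_{\bar Y})(\bar R_X\otimes1_{Y\bar Y})\in\Hom(Y\bar Y,X\bar X).$$
By \cite[Lemma 3.7]{PV}, a function $\varphi$ on $\Irr(\cE)$ is a \textit{cp-multiplier} if and only if $F(\varphi_{\bar XX})\ge0$ for all $X\in\cE$. An inclusion $\cC\subset\cE$ has \textit{relative property (T)} if every net of cp-multipliers on $\cE$ tending to $1$ pointwise tends to $1$ uniformly on $\Irr(\cC)$. The case $\cC=\cE$ is property (T) (\cite{PV,AV}).

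We say that $\psi$ is \textit{negative on} a finite family of objects $X_k\in\cB(o,p_k)$ if, for every $W\in\cB(o,o)$,
\begin{equation}\label{neg}
\sum_{k,l}\eta_k^*F(\psi_{\bar X_kX_l})\eta_l\le0\quad\text{whenever }\eta_k\in\Hom(W,X_k\bar X_k)\text{ and }\sum_k\bar R_{X_k}^*\eta_k=0.
\end{equation}
A real function $\psi$ on $\Irr(\cE)$ is \textit{conditionally negative} if $\psi(\un)=0$, $\psi(\bar U)=\psi(U)$, and $\psi$ is negative on each single object of $\cE$. Taking direct sums, it is then negative on all finite families in $\cE$. Since $F(1)=\bar R_X\bar R_X^*$, the function $1-\varphi$ is conditionally negative for every real cp-multiplier $\varphi$ with $\varphi(\un)=1$. Conversely we have Schoenberg's theorem (compare \cite{PSV}).

\begin{lem}\label{schoenberg}
If $\psi$ is conditionally negative, then $e^{-s\psi}$ is a cp-multiplier for $s>0$. Hence $\psi$ is bounded on any subcategory with relative property (T).
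\end{lem}

\begin{proof}
Fix $X\ne0$, and let $e$ be the projection $\bar R_X\bar R_X^*/d(X)$. The operator $H=-F(\psi_{\bar XX})$ is self-adjoint and $(1-e)H(1-e)\ge0$. Estimating the off-diagonal corners gives $tH\ge-(t\|H\|+\frac12)e-2t^2\|H\|^2$ for $t>0$. So for small $t$ the element
$$g_t=1-t\psi_{\bar XX}+2t^2\|H\|^2F^{-1}(1)$$
satisfies $F(g_t)\geq0$. For $\mu=1_X\otimes R_X^*\otimes1_{\bar X}$ we have $F(g^n)=\mu(F(g^{n-1})\otimes F(g))\mu^*$, which is the Schur product theorem of \cite{L}. Thus $F(g_{s/n}^n)\ge0$ for large $n$, and $g_{s/n}^n\to(e^{-s\psi})_{\bar XX}$. For the last claim, let $s\to0$.
\end{proof}

\subsection{Annular algebras}
We use the annular algebra of \cite{GJ}, in the 2-categorical form of \cite{NY2}. For $W\in\cB(p,p)$ and $W'\in\cB(o,o)$, put
$$\cA_{W,W'}=\bigoplus_{T\in\Irr\cB(o,p)}\Hom(TW,W'T).$$
A morphism $h\in\Hom(YW,W'Y)$ with $Y$ arbitrary defines an element $[h]$ \textit{wrapped by} $Y$, by taking the diagonal entries of $h$ in a simple decomposition of $Y$. These elements satisfy $[(1\otimes g)h]=[h(g\otimes1)]$ whenever both sides make sense. The product is $[h]\cdot[h']=[(h\otimes1)(1\otimes h')]$, and the adjoint $[h]^\#$ is wrapped by $\bar Y$. There is a faithful positive trace $\Omega$, given on $\cA_{W,W}$ by applying $\Tr$ to the component wrapped by $\un$.

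The \textit{twist} $\theta_W=[1_{WW}]\in\cA_{W,W}$, which is wrapped by $W$, is a unitary (compare \cite{I}). The relation above gives $\theta_{W'}\cdot v=v\cdot\theta_W$ for $v\in\cA_{W,W'}$. Note that $\theta_\un=1$, while $\Omega(\theta_y)=0$ for simple $y\ne\un$.

\subsection{Hypotheses on the subcategory}
Let $\cK$ be a rigid C*-tensor category, and let $\cC$ be its adjoint subcategory, generated by the objects $V\bar V$ with $V\in\Irr(\cK)$. We assume that $\cC$ is nontrivial and that the following hold, where $N_x$ is the operator of fusion with $x$ on $\ell^2(\Irr(\cC))$.
\begin{itemize}
\item[(K1)] Every connected Q-system in $\cK$ is isomorphic to $V\bar V$ for some simple $V$.
\item[(K2)] Every simple $x\ne\un$ in $\cC$ generates $\cC$ and satisfies $\|N_x\|<d(x)$.
\item[(K3)] Every unitary tensor autoequivalence of $\cC$ is unitarily monoidally isomorphic to the identity.
\end{itemize}
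By (K1), the bimodules in $\cC$ over any connected Q-system in $\cC$ form a category equivalent to $\cC$. By (K2), $\cC$ has no nontrivial invertible objects. Moreover, a finite subset of $\Irr(\cC)$ which is closed under taking summands of products is contained in $\{\un\}$, since the restriction of $N_x$ to such a set would have eigenvalue $d(x)$. In particular $\Irr(\cC)$ is infinite.

\begin{lem}\label{hyp}
Let $0<q<1$. The hypotheses hold for $\cK=\Rep(SU_q(2))$, with $\cC=\TLJ(\delta)$. They also hold for $\cK=\cC=\Rep(G_q)$ with $G$ of type $G_2$, $F_4$ or $E_8$.
\end{lem}

\begin{proof}
Condition (K1) says that the dual quantum group is torsion-free \cite{ADC}, and this holds for all simply connected $G$ by \cite[Theorem 4.3]{G}. The fusion rules of $\cC$ are those of a compact simple group with trivial center, all of whose nontrivial irreducible representations are faithful. Also $\|N_x\|\le\dim x<d(x)$ for $x\neq\un$. This gives (K2).

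By \cite{NT}, the autoequivalence group of $\Rep(G_q)$ is the semidirect product of $H^2(P/Q;\mathbb T)$ and the group of diagram automorphisms, which is trivial in our three cases. An isomorphism with the identity can be made unitary by polar decomposition. Finally, $\TLJ(\delta)$ is generated by the Q-system $A=V_1\bar V_1$, and all morphisms between powers of $A$ are generated by its unit, its multiplication and their adjoints. An autoequivalence $\alpha$ sends $A$ to a connected Q-system of the same dimension. By (K1) there is a unitary isomorphism of Q-systems $\alpha(A)\to A$, and its tensor powers define an isomorphism $\alpha\cong\mathrm{id}$.
\end{proof}

\begin{lem}\label{center}
If $w\in\cC$ admits a unitary half-braiding, then $w$ is a multiple of $\un$.
\end{lem}

\begin{proof}
In a rigid C*-tensor category with a unitary braiding, the dimension of each object equals the norm of its fusion operator \cite[Theorem 5.31]{LR}. Apply this to $w$ in the unitary Drinfeld center of $\cC$. In any rigid C*-tensor category, that norm is $\lim_n(\dim\Hom(\un,(w\bar w)^n))^{1/2n}$. The forgetful functor is faithful and does not increase dimensions, so $\|N_w\|\ge d(w)$ in $\cC$. Now use (K2) and the triangle inequality.
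\end{proof}

\section{Cosets of the subcategory}

From now on $\cC$ is a subcategory of $\cE$. We do not assume that $\cK$ embeds in $\cE$. A \textit{marking} of a point $o$ is a subcategory $\cC_o\subset\cB(o,o)$ unitarily equivalent to $\cC$. All points below carry a marking, which is regarded as part of the data, and $*$ is marked by $\cC$.

\subsection{Double cosets}
A simple object $x\in\cB(o,p)$ is \textit{inner} if $x\cC_p\bar x\subset\cC_o$ and $\bar x\cC_ox\subset\cC_p$. Conjugates of inner objects, and simple summands of their products, are inner. For a simple $X\in\cB(o,p)$, put
$$r(X)=d\big([\bar XX]_{\cC_p}\big)^{1/2},\qquad l(X)=r(\bar X).$$
We call $X$ \textit{right reduced} if $r(X)=1$, \textit{left reduced} if $l(X)=1$, and \textit{reduced} if both hold.

\begin{lem}\label{tails}
(i) If $X$ is right reduced and $x$ is inner, then $Xx$ is simple and $r(Xx)=d(x)$.

(ii) Every simple object has the form $X_0x$, with $X_0$ right reduced and $x$ inner. Moreover $X_0\cong yT$, with $y$ inner and $T$ reduced.
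\end{lem}

\begin{proof}
(i) If $u$ is simple and $\bar xux$ has a summand in the marking, then $u$ lies in the marking. So the part of $\bar x\bar XXx$ in the marking is $\bar xx$.

(ii) Apply Lemma \ref{factor} with $\cL=\cC_p$, and mark the new point by $\cC_p^m$, which is equivalent to $\cC$. Then $x=m$ is inner and $X_0=X'$ is right reduced. Doing the same on the left gives $X_0\cong yT$ with $T$ left reduced. It is also right reduced because $\bar TT\prec\bar X_0X_0$.
\end{proof}

The next lemma is a form of Goursat's lemma.

\begin{lem}\label{goursat}
A reduced object $T\in\cB(o,p)$ is of exactly one of the following two types.
\begin{itemize}
\item[(i)] $T$ is \emph{free}: $\Hom(zT,Tz')=0$ for simple $z\in\cC_o$ and $z'\in\cC_p$, unless $z$ and $z'$ are both trivial.
\item[(ii)] $T$ is \emph{neutral}: there are a unitary tensor equivalence $\alpha:\cC_o\to\cC_p$ and natural unitaries $zT\to T\alpha(z)$ compatible with tensor products.
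\end{itemize}
The conjugate $\bar T$ has the same type as $T$.
\end{lem}

\begin{proof}
The functors $z\mapsto zT$ and $z'\mapsto Tz'$ are fully faithful, since $T$ is reduced. The objects $z$ such that $zT\cong Tz'$ for some $z'\in\cC_p$ form a subcategory of $\cC_o$. Here closure under conjugates follows from $\Hom(\bar zT,T\bar z')\cong\Hom(Tz',zT)$. There is a similar subcategory of $\cC_p$. If (i) fails, then $zT\cong Tz'$ for some simple $z,z'$ which are both nontrivial. By (K2), the two functors then have the same essential image. Choose a unitary functor $\alpha$ and natural unitaries $zT\to T\alpha(z)$. The composite $T\alpha(z)\alpha(w)\to zwT\to T\alpha(zw)$ has the form $1_T\otimes J_{z,w}$ by fullness, and $J$ is a tensor structure on $\alpha$ by faithfulness. The last claim holds because (i) is invariant under conjugation.
\end{proof}

If $T$ is free, and if $\bar y_2y_1\in\cC_o$ and $x_2\bar x_1\in\cC_p$, then Frobenius reciprocity gives
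\begin{equation}\label{free}
\Hom(y_1Tx_1,y_2Tx_2)=\Hom(y_1,y_2)\otimes1_T\otimes\Hom(x_1,x_2).
\end{equation}

\begin{lem}\label{neutral}
(i) Every simple summand of a product of neutral objects is neutral. Hence the direct sums of neutral objects in $\cB(p,p)$ form a subcategory $\cD_p$.

(ii) The subcategories $\cC_p$ and $\cD_p$ generate their Deligne product $\cC_p\boxtimes\cD_p$.
\end{lem}

\begin{proof}
(i) Let $Y\in\cB(o,p)$ be a product of neutral objects. So is $Y\bar Y$, and by (K3) it has a unitary half-braiding with $\cC_o$. This restricts to $[Y\bar Y]_{\cC_o}$, which is therefore a multiple of $\un$ by Lemma \ref{center}. So all simple summands of $Y$ are left reduced, and by symmetry they are reduced. Suppose that a summand $S$ is free, and take a simple $z\ne\un$ in $\cC_o$. Then $zS\prec zY\cong Yz'$ for a simple $z'\in\cC_p$. The object $zS\bar z'$ is simple by \eqref{free}, so it is a summand of $Y$. But it is not left reduced, a contradiction.

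(ii) Since $\cC_p$ has no nontrivial invertible objects, $\un$ is its only neutral object. Therefore
\begin{equation}\label{product}
\Hom(Tz,T'z')=\Hom(T,T')\otimes\Hom(z,z')\qquad(T,T'\in\cD_p,\ z,z'\in\cC_p).
\end{equation}
By (K3), each simple $T\in\cD_p$ has a unitary half-braiding $c^T$ with $\cC_p$. Consider any unitary half-braiding on an object $\bigoplus_TT\otimes H_T$ of $\cD_p$, where the $H_T$ are multiplicity spaces. By \eqref{product}, its value at a simple $z$ is $\bigoplus_Tc^T_z\otimes u^T_z$ for unitaries $u_z^T$ on $H_T$. Multiplicativity gives $u^T_w=u^T_{z'}u^T_{z}$ whenever $w\prec zz'$. Hence $u^T_w=u^T_\un=1$ for all $w\prec z\bar z$, and so for all $w$ by (K2). Thus each object of $\cD_p$ has a unique unitary half-braiding with $\cC_p$, and all morphisms in $\cD_p$ respect these half-braidings. They make $z\boxtimes T\mapsto zT$ a unitary tensor functor, which is fully faithful by \eqref{product}.
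\end{proof}

\subsection{The normalizer}
We call $Y\in\cB(o,p)$ \textit{normal} if there is an object $Y'\in\cB(o,p)$ with the following property: for each $z\in\cC_o$ we have $zY\prec Y'z'$ for some $z'\in\cC_p$. Normal objects are clearly closed under direct sums, subobjects and products. Neutral objects are normal. So are inner objects, because $zx\prec x(\bar xzx)$.

\begin{lem}\label{normal}
(i) If $y,x$ are inner and $T$ is reduced, then $yTx$ is normal if and only if $T$ is neutral. In particular, conjugates of normal objects are normal.

(ii) Every simple normal object $S$ can be written as $Tx$ and as $yT'$, with $T,T'$ neutral and $x,y$ inner. We have $r(S)=l(S)=d(x)=d(y)$, and we denote this number by $|S|$.

(iii) If $S$ is simple and normal and $T$ is neutral, then every simple summand $S'$ of $TS$ or $ST$ has $|S'|=|S|$.
\end{lem}

\begin{proof}
(i) Suppose that $T$ is free and $yTx\in\cB(o,p)$ is normal. Infinitely many simple objects $y'$ occur in the products $zy$ with $z\in\cC_o$, since $\Irr(\cC_o)$ is infinite. For each such $y'$, the object $Y'$ shares a summand with $y'Txz'$ for some $z'\in\cC_p$. By \eqref{free}, different $y'$ give different summands of $Y'$, which is absurd. The converse is clear, and the last claim follows from Lemma \ref{tails}.

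(ii) Let $T$ be neutral and $y$ inner. Then $\bar T\bar yyT\cong\bar TT\alpha(\bar yy)$, whose part in the marking is $\alpha(\bar yy)$. So $r(yT)=d(y)=l(yT)$, and likewise $l(Tx)=d(x)=r(Tx)$. Now write $S=X_0x$ and $X_0=yT$ as in Lemma \ref{tails}. Then $T$ is neutral by (i), and $d(y)=r(X_0)=1$. Thus $X_0$ is reduced and normal, hence neutral. The second factorization follows by conjugation.

(iii) Write $S=T'x$. By Lemma \ref{neutral}, $TS$ is a direct sum of objects $T''x$ with $T''$ neutral. The case of $ST$ is symmetric.
\end{proof}

Let $\cN_p$ be the subcategory of normal objects in $\cB(p,p)$, and let $[Y]_\cN$ be the largest normal subobject of an object $Y$. As before, $[SYS']_\cN=S[Y]_\cN S'$ when $S$ and $S'$ are normal.

\subsection{Walls}
\begin{defn}
A \textit{wall} is a simple object $a\in\cB(*,p)$ such that $[\bar aa]_\cN=\un$.
\end{defn}

If $a$ is a wall and $S$ is simple and normal, then $[\bar S\bar aaS]_\cN=\bar SS$. So $aS$ is simple and $r(aS)=|S|$.

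\begin{lem}\label{walls}
Every simple object of $\cE$ has the form $aS$, with $a$ a wall and $S$ simple and normal.
\end{lem}

\begin{proof}
By Lemma \ref{tails}, it suffices to factor a right reduced $X\in\cB(*,p)$ in this way. We first show that $A=[\bar XX]_\cN$ lies in $\cD_p$.

Let $\Sigma$ be the set of simple $z\in\cC_p$ such that $Xz\prec XU$ for some $U\in\cD_p$. As $Xz$ is simple, we may take $U$ simple, and then $U\bar z\prec\bar XX$. By \eqref{product}, $\Sigma$ is finite. If also $Xz'\prec XU'$, then $Xzz'\prec XUz'\cong Xz'U\prec XU'U$. So $\Sigma$ is closed under taking summands of products, and therefore $\Sigma=\{\un\}$.

Now let $S\prec A$ be simple. Write $S=Tx$ and $\bar S=T'x'$, with $T,T'$ neutral and $x,x'$ inner. Since $S$ and $\bar S$ are contained in $\bar XX$, and since $X\bar x$ and $X\bar x'$ are simple, we have $X\bar x\prec XT$ and $X\bar x'\prec XT'$. Hence
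$$X\bar x'x'\prec XT'x'=X\bar S=X\bar x\bar T\prec XT\bar T.$$
So all summands of $\bar x'x'$ lie in $\Sigma$. Thus $|S|=d(x')=1$, and $S$ is neutral.

Apply Lemma \ref{factor} with $\cL=\cN_p$ to get $X\cong am$, where $m\in\cB(r,p)$ and $\bar mm=A$. The $A$-bimodules in $\cC_p\boxtimes\cD_p$ form the Deligne product of $\cC_p$ with the $A$-bimodules in $\cD_p$. We mark $r$ by this copy of $\cC_p$. Then $zm\cong mz$ for $z$ in the marking, so $m$ is normal and $\cN_p^m=\cN_r$. By Lemma \ref{factor}, $a$ is a wall.
\end{proof}

Call two walls $a,b$ \textit{equivalent} if $[\bar ab]_\cN\ne0$, that is, if $b\cong aS$ for some simple normal $S$. Choose representatives $a_j\in\cB(*,p_j)$, $j\in J$, for the classes of walls which arise in Lemma \ref{walls}, with $a_0=\un$. Then
\begin{equation}\label{orth}
[\bar a_ia_j]_\cN=\delta_{ij}\un.
\end{equation}
Each $a_j$ is contained in $U\bar S$ for some $U\in\cE$ and some normal $S$. So for $X\in\cE$, every simple summand of $Xa_j$ has the form $a_iS$ with $S$ simple and normal. By \eqref{orth}, both $i$ and the class of $S$ are determined by the summand.

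We say that $X\in\cE$ \textit{crosses} $a_j$ if $Xa_j$ has a summand $a_iS$ with $|S|>1$. The following is the key finiteness statement.

\begin{prop}\label{bessel}
An object $X\in\cE$ crosses at most $2d(X)^2$ of the walls $a_j$.
\end{prop}

\begin{proof}
Let $W=\bar XX$, and let $I\subset J$ be a finite set of walls crossed by $X$. For $j\in I$ we have $\bar SS\prec\bar a_jWa_j$ for some $S$ with $|S|>1$. So there are a simple $y_j\neq\un$ in $\cC_{p_j}$ and a nonzero morphism $v_j\in\Hom(a_jy_j,Wa_j)$. We view $v_j$ as an element of $\cA_{y_j,W}$ wrapped by $a_j$. Put $\sigma_j=\theta_{y_j}-1$. We claim that
\begin{equation}\label{gram}
v_i^\#\cdot v_j\cdot\sigma_j=\delta_{ij}\,c_j\,\sigma_j\qquad\text{for some }c_j>0.
\end{equation}

The element $v_i^\#\cdot v_j$ is wrapped by $\bar a_ia_j$. Consider its component at a simple summand which is not normal. By Lemmas \ref{tails} and \ref{normal}, that summand is $yTx$ with $y,x$ inner and $T$ free. By \eqref{free},
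$$\Hom(yTxy_j,\,y_iyTx)=\Hom(y,y_iy)\otimes1_T\otimes\Hom(xy_j,x).$$
So the component is a sum of products $[g]\cdot[1_T]\cdot[h]$ with $[h]\in\cA_{y_j,\un}$. Since $[h]\cdot\theta_{y_j}=\theta_\un\cdot[h]=[h]$, it is annihilated by $\sigma_j$. By \eqref{orth}, the only other component occurs for $i=j$ and is wrapped by $\un$. It is a scalar $c_j$, with $c_jd(y_j)=\Omega(v_j^\#\cdot v_j)>0$. This proves \eqref{gram}.

Now put $P_j=v_j\cdot\sigma_j\cdot v_j^\#\in\cA_{W,W}$. We use \eqref{gram}, the trace property, the relation $\theta_W^\#\cdot v_j=v_j\cdot\theta_{y_j}^\#$, and the fact that $\sigma_j$ commutes with $\theta_{y_j}^\#$. These give
\begin{align*}
\Omega(P_i^\#\cdot P_j)&=\delta_{ij}\,c_j^2\,\Omega(\sigma_j\cdot\sigma_j^\#)=2\delta_{ij}\,c_j^2\,d(y_j),\\
\Omega(\theta_W^\#\cdot P_j)&=c_j\,\Omega(\sigma_j\cdot\theta_{y_j}^\#)=c_j\,d(y_j).
\end{align*}
Bessel's inequality for $\theta_W$ and the orthogonal family $(P_j)$ yields
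$$\sum_{j\in I}\frac{d(y_j)}2\le\Omega(\theta_W^\#\cdot\theta_W)=d(W).$$
Since $d(y_j)\ge1$ and $d(W)=d(X)^2$, we are done.
\end{proof}

\section{Extending conditionally negative functions}

Let $f:[1,\infty)\to\mathbb R$ be such that $V\mapsto f(d(V))$ is conditionally negative on $\cK$. In particular $f(1)=0$. For an object $Y$ between marked points, let $f_Y\in\End(Y)$ act by $f(|S|)$ on the simple normal summands $S$, and by $0$ on the other simple summands. For $U\in\Irr(\cE)$, define
\begin{equation}\label{psi}
\Psi(U)=\frac1{d(U)}\sum_{i,j\in J}d(a_i)\,d(a_j)\,\Tr\big(f_{\bar a_iUa_j}\big).
\end{equation}
A term can be nonzero only if $U$ crosses $a_j$, and each $j$ allows only finitely many $i$. So the sum is finite by Proposition \ref{bessel}. Our goal in this section is the following:

\begin{prop}\label{extend}
The function $\Psi$ is conditionally negative on $\cE$, and $\Psi(z)=f(d(z))$ for all $z\in\Irr(\cC)$.
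\end{prop}

We first treat the normalizer.

\begin{lem}\label{local}
The function $f$ is negative on every finite family of simple normal objects $S_k\in\cB(o,p_k)$.
\end{lem}

\begin{proof}
Write $S_k=x_kT_k$ with $x_k$ inner and $T_k$ neutral. Identifying $\cC_o$ with $\cC$, (K1) gives isomorphisms of Q-systems $x_k\bar x_k\cong V^k\bar V^k$ with $V^k\in\Irr(\cK)$. The summands of the objects $\bar x_kzx_l$, $z\in\cC_o$, form the 2-category of bimodules over these Q-systems in $\cC$. So do the summands of the objects $\bar V^kzV^l$ in $\cK$. The resulting unitary equivalence sends $x_k$ to $V^k$ and preserves dimensions. As $|x|=d(x)$ for inner $x$, it follows that $f$ is negative on $(x_k)$.

By Lemma \ref{normal}(iii), $f_{\bar S_kS_l}=1_{\bar T_k}\otimes f_{\bar x_kx_l}\otimes1_{T_l}$. Hence
$$F(f_{\bar S_kS_l})=L_k\,F(f_{\bar x_kx_l})\,L_l^*,\qquad L_k=1_{x_k}\otimes\bar R_{T_k}\otimes1_{\bar x_k}.$$
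Since $L_k\bar R_{x_k}=\bar R_{S_k}$, the inequality \eqref{neg} for $(S_k)$ and $(\eta_k)$ is the same as that for $(x_k)$ and $(L_k^*\eta_k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
Clearly $\Psi(\un)=0$ and $\Psi(\bar U)=\Psi(U)$. Let $z\in\Irr(\cC)$ and $j\ne0$. The wall $a_j$ is right reduced and not normal, so $a_j=yT$ with $y$ inner and $T$ free. Then $za_j$ is a sum of objects $y'T$ with $y'$ inner, and these are right reduced by \eqref{free}. So $z$ does not cross $a_j$. Only the term $i=j=0$ remains in \eqref{psi}, and $\Psi(z)=f(d(z))$.

It remains to show that $\Psi$ is negative on a given $X\in\cE$. For every $Y\in\cE$ we have, in terms of partial traces,
\begin{equation}\label{operator}
\Psi_Y=\sum_{i,j}d(a_i)\,d(a_j)\,(\Tr_{\bar a_i}\otimes\mathrm{id}\otimes\Tr_{a_j})\big(f_{\bar a_iYa_j}\big).
\end{equation}
Indeed, both sides are natural in $Y$, and they agree when $Y$ is simple.

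Decompose each $Xa_j$ into simple objects. This gives isometries
$$v_k:a_{m(k)}S_k\to Xa_{j(k)},\qquad k\in\Lambda,$$
with $S_k$ simple and normal, and with $\sum_{j(k)=j}v_kv_k^*=1$ for each $j$. We arrange that isomorphic $S_k$ are equal. Put $\Lambda_m=\{k:m(k)=m\}$. By Frobenius reciprocity, $\Lambda_m$ also indexes the simple summands $a_{j(k)}\bar S_k$ of $\bar Xa_m$, so it is finite.

By \eqref{orth}, the normal part of $\bar S_k\bar a_{m(k)}a_{m(l)}S_l$ vanishes unless $m(k)=m(l)=m$. In that case it is $\bar S_kS_l$, embedded by means of the isometry $d(a_m)^{-1/2}R_{a_m}$. Therefore
$$f_{\bar a_i\bar XXa_j}=\sum_m\frac1{d(a_m)}\sum_{\substack{k,l\in\Lambda_m\\ j(k)=i,\ j(l)=j}}u_{kl}\,f_{\bar S_kS_l}\,u_{kl}^*,\qquad u_{kl}=(v_k^{\vee*}\otimes v_l)(1\otimes R_{a_m}\otimes1).$$
Substitute this in \eqref{operator} with $Y=\bar XX$, and rotate. The cup and the cap labeled $a_m$ become through strings on the two sides of $F(f_{\bar S_kS_l})$. The strings closing the two partial traces become a cup at the bottom and a cap at the top. We obtain the finite sum
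\begin{equation}\label{rotated}
F(\Psi_{\bar XX})=\sum_m\ \sum_{k,l\in\Lambda_m}\kappa_k^*\,\big(1_{a_m}\otimes F(f_{\bar S_kS_l})\otimes1_{\bar a_m}\big)\,\kappa_l,
\end{equation}
where, for $k\in\Lambda_m$,
$$\kappa_k=\frac{d(a_{j(k)})}{d(a_m)^{1/2}}\,(v_k^*\otimes v_k^\vee)(1_X\otimes\bar R_{a_{j(k)}}\otimes1_{\bar X})\in\Hom(X\bar X,\,a_mS_k\bar S_k\bar a_m).$$

We claim that, for each $m$,
\begin{equation}\label{sum}
\sum_{k\in\Lambda_m}(1_{a_m}\otimes\bar R_{S_k}^*\otimes1_{\bar a_m})\,\kappa_k=d(a_m)^{1/2}\,\bar R_{a_m}\bar R_X^*.
\end{equation}
Let $w_k:a_{j(k)}\bar S_k\to\bar Xa_m$ correspond to $v_k^*$ under Frobenius reciprocity. This correspondence preserves the inner products defined by $\Tr$, so
$$w_k^*w_l=\delta_{kl}\frac{d(a_m)}{d(a_{j(k)})}\qquad\text{and}\qquad\sum_{k\in\Lambda_m}\frac{d(a_{j(k)})}{d(a_m)}\,w_kw_k^*=1_{\bar Xa_m}.$$
Rotate the second identity into $\Hom(X\bar X,a_m\bar a_m)$. Then $w_kw_k^*$ becomes
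$$(1\otimes\bar R^*_{S_k}\otimes1)(v_k^*\otimes v_k^\vee)(1\otimes\bar R_{a_{j(k)}}\otimes1),$$
and $1_{\bar Xa_m}$ becomes $\bar R_{a_m}\bar R_X^*$. This proves \eqref{sum}.

Finally, let $\eta\in\Hom(W,X\bar X)$ satisfy $\bar R_X^*\eta=0$, and fix $m$. By Lemma \ref{local}, the matrix $(F(f_{\bar S_kS_l}))_{k,l\in\Lambda_m}$ is negative semidefinite when compressed to the kernel of the row $(\bar R_{S_k}^*)_k$. This remains true after tensoring with $1_{a_m}$ on the left and $1_{\bar a_m}$ on the right. By \eqref{sum}, the column $(\kappa_k\eta)_{k\in\Lambda_m}$ takes values in the resulting kernel. Summing over $m$ in \eqref{rotated} gives $\eta^*F(\Psi_{\bar XX})\eta\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cK=\Rep(SU_q(2))$. For $0<t<\delta$, the function $\varphi_t(V_n)=U_n(t)/U_n(\delta)$ is a cp-multiplier on $\cK$ (\cite{DFY}, \cite[Section 6]{PV}). Hence
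$$\psi(V_n)=\lim_{t\uparrow\delta}\frac{1-\varphi_t(V_n)}{\delta-t}=\frac{U_n'(\delta)}{U_n(\delta)}$$
is conditionally negative. The $n$ roots of $U_n$ lie in $(-2,2)$, so $\psi(V_n)\ge n/(\delta+2)$. The dimensions $d(V_n)$ are distinct, so $\psi=f\circ d$ for some $f$. Now apply Lemma \ref{hyp}, Proposition \ref{extend} and Lemma \ref{schoenberg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Here $\cK=\cC$. By (K1) and the uniqueness of splittings, every inner object is the product of an object of the marking and an invertible neutral object. So every simple normal $S\in\cB(p,r)$ has the form $xT$ with $x\in\Irr(\cC_p)$ and $T$ neutral. The class of $x$ is unique, because $\cC_p\cap\cD_p$ is trivial. In particular $\cN_*=\cC\boxtimes\cD_*$. For each $j$ there is a neutral $T_j$ with $a_jT_j\in\cE$, and these objects generate $\cE$ as a right $\cN_*$-module category. It therefore suffices to show that $J$ is finite.

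Let $f$ be the indicator function of $(1,\infty)$. Then $1-f\circ d$ is the indicator function of $\{\un\}$, which is a cp-multiplier on $\cK$. By Proposition \ref{extend} and Lemma \ref{schoenberg}, $\Psi\le M$ for some constant $M$.

Let $Z$ be the set of pairs $(j,x)$ with $j\in J$ and $x\in\Irr(\cC_{p_j})$, equipped with the measure $\nu(j,x)=d(a_jx)^2$. Say that $a_jxT$ has \textit{type} $(j,x)$ when $T$ is neutral. For $U\in\Irr(\cE)$, let $p_U(\omega,\omega')$ be the fraction of $d(UY)$ carried by summands of type $\omega'$, where $Y$ is a simple object of type $\omega$. This does not depend on $Y$, by Lemma \ref{neutral}. Hence products of the Markov kernels $p_U$ are convex combinations of such kernels. Frobenius reciprocity gives
$$\nu(\omega)p_U(\omega,\omega')=\nu(\omega')p_{\bar U}(\omega',\omega),$$
so $\nu$ is invariant. Let $\chi$ be the indicator function of $Z_0=\{(j,\un):j\in J\}$. Formula \eqref{psi} reads $\Psi(U)=\sum_{\omega\in Z_0}\nu(\omega)p_U(\omega,Z\setminus Z_0)$, and thus
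$$\|p_U\chi-\chi\|_{\ell^1(\nu)}=\Psi(U)+\Psi(\bar U)\le2M.$$

A category with property (T) is finitely generated \cite{PV}, so $\Irr(\cE)$ and $Z$ are countable. Let $P$ be a convex combination of all the $p_U$, with positive coefficients. It is irreducible, since every type is represented by an object of $\cE$. Let $h$ be a pointwise limit point of the Ces\`aro means of $P^n\chi$. Then $0\le h\le1$, $Ph=h$ and $\|h-\chi\|_{\ell^1(\nu)}\le2M$. The function $g=h(1-h)\le|h-\chi|$ is $\nu$-summable, and $Pg\le g$ by concavity. Invariance of $\nu$ forces $Pg=g$. By strict concavity and irreducibility, $h$ is constant. Since $\nu(Z\setminus Z_0)=\infty$, this constant is $0$. Therefore $\sum_jd(a_j)^2=\nu(Z_0)\le2M$, and $J$ is finite.
\end{proof}

\section{Examples}

We begin by checking formula \eqref{psi} in a case where the answer is known, and then give the applications.

\begin{ex}{\textbf{Free products.}}
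Let $\cE=\cC*\cE'$. The simple objects are the alternating words, and $\cN_*=\cC$. The walls are the words which do not end with a letter from $\cC$. If $a,b$ are walls and $x\ne\un$ is simple in $\cC$, then $bx\bar a$ is again an alternating word. So $x\prec\bar bUa$ exactly when $U=bx\bar a$, and the corresponding term of \eqref{psi} is $f(d(x))$. Thus $\Psi(U)$ is the sum of $f(d(x))$ over the letters $x$ of $U$ which come from $\cC$. Then $e^{-s\Psi}$ is the free product of $e^{-sf\circ d}$ with the constant multiplier $1$, and its complete positivity is known from \cite{PV} (see also \cite[Section 4]{GJR}).
\end{ex}

\begin{ex}{\textbf{Free quantum groups.}}
Let $u$ be the fundamental representation of $O_F^+$ or $U_F^+$. Then $u\bar u$ generates a copy of $\TLJ(d(u))$ \cite{Ba1}. Also $\Rep(S_N^+)\cong\TLJ(\sqrt N)$ for $N\ge4$ \cite{Ba2}.

\begin{cor}
Let $\mathbb H$ be $O_F^+$ or $U_F^+$ with $d(u)>2$, or $S_N^+$ with $N\ge5$. A discrete quantum group $\widehat{\mathbb G}$ which contains $\widehat{\mathbb H}$ as a quantum subgroup has neither property (T) nor central property (T).
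\end{cor}

\begin{proof}
The category $\Rep(\mathbb H)$ is a full subcategory of $\Rep(\mathbb G)$, so Theorem \ref{main} applies. By \cite[Section 6]{PV}, the cp-multipliers $e^{-s\Psi}$ define central states $u^\alpha_{ij}\mapsto e^{-s\Psi(\alpha)}\delta_{ij}$ on the universal C*-algebra of $\mathbb G$. As $s\to0$ they converge to the counit pointwise. They do not converge in norm, because $\Psi$ is unbounded. This contradicts central property (T) \cite{A1}, and it contradicts property (T) by \cite{K}.
\end{proof}

This includes the finitely generated unimodular quantum groups $\widehat{O_N^+}$ and $\widehat{U_N^+}$ for $N\ge3$, although their von Neumann algebras do embed in factors with property (T) by \cite{CDI}.
\end{ex}

\begin{ex}{\textbf{Composed subfactors.}}
Bisch and Popa obtained standard invariants with property (T) by composing two group subfactors \cite{BP}. This is impossible as soon as one of the pieces is a Temperley-Lieb-Jones subfactor of index greater than $4$, whatever the other pieces are.

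\begin{cor}
Let $N\subset P\subset Q\subset M$ be $\mathrm{II}_1$ factors, with $N\subset M$ irreducible of finite index. Suppose that $P\subset Q$ has Temperley-Lieb-Jones standard invariant and index greater than $4$. Then the standard invariant of $N\subset M$ does not have property (T).
\end{cor}

\begin{proof}
Let $\cE$ be the category of $N$-bimodules generated by $L^2(M)$. The bimodules in $\cE$ over the Q-system $L^2(P)$ form a category weakly Morita equivalent to $\cE$. It contains the $P$-bimodule $L^2(Q)$, which generates $\TLJ([Q:P]^{1/2})$, so it fails property (T) by Theorem \ref{main}. Property (T) is invariant under weak Morita equivalence \cite{NY1}, and it holds for $\cE$ exactly when it holds for the standard invariant \cite{PV}.
\end{proof}
\end{ex}

\end{document}
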